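\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amssymb}

\title{Gaussian coefficients: \\ A short proof of the
non-commutative Kwapie\'n theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OH}{\mathrm{OH}}
\newcommand{\tr}{\operatorname{tr}}
\newenvironment{proof}{\par\emph{Proof}.\ \ignorespaces}
{\unskip\ $\blacksquare$\par\medskip}

\begin{document}

\maketitle

\begin{abstract}
Garc\'{\i}a-Cuerva and Parcet proved that type $2$ and cotype $2$ with
respect to a uniformly bounded quantized orthonormal system
characterize the operator Hilbert spaces OH up to complete
isomorphism. A short proof is given which assumes neither Kwapie\'n's
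theorem nor any isomorphic characterization of OH. It bounds the
$cb$-distance to OH by the product of the type and cotype constants,
independently of the uniform bound of the system. The same argument
covers complete systems, gaussian systems, and the version for
unbounded degrees in which only boundedness is assumed.
\end{abstract}

\section{Introduction}

Parseval's identity holds for orthogonal series with coefficients in
a Hilbert space. Kwapie\'n \cite{K} found a converse: if it holds up
to constants for Rademacher series with coefficients in a Banach
space, then that space has an equivalent Hilbertian norm.
Garc\'{\i}a-Cuerva and Parcet \cite{GP} carried this over to operator
spaces. Their orthonormal systems consist of matrix-valued functions,
and their main result, Theorem 3.10, says that type $2$ and cotype $2$
for any infinite uniformly bounded system characterize Pisier's spaces
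OH up to complete isomorphism. The aim of this note is to give a
simpler proof.

The proof in \cite{GP} has four stages. The matrix contraction
principle of Marcus and Pisier \cite{MP} leads from the given system
to a system of random orthogonal matrices. A description of type and
cotype by the convergence of random series then shows that $S^2(E)$
has Rademacher type and cotype $2$. Next, Kwapie\'n's theorem is
applied to $S^2(E)$. Finally, a characterization of OH due to Pisier,
Theorem 6.11 of \cite{P2}, gives the conclusion. The third stage has a
short proof by Yamasaki \cite{Y}, which, like the original one, needs
a further change of system from Rademacher to gaussian variables. Lee
\cite{L1,L2} later obtained Kwapie\'n theorems for notions of type and
cotype defined by gaussian or circular variables; Proposition 3.7 of
\cite{L2} includes a product bound for the distance to OH. Those
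results rest on Pisier's theory of summing maps and factorization, and
they do not treat general systems.

Here all the changes of system are replaced by one step. We test the
hypothesis on polynomials with independent gaussian coefficients. At
each point of the measure space, such a polynomial is a standard
gaussian variable times a square function. We can make all these
square functions close to one and the same function, which then
factors out of the norm. This yields the gaussian type and cotype
inequalities with no loss in the constants. No contraction principle,
convergence theorem for random series or central limit theorem is
needed. The Hahn--Banach theorem then gives an inner product on
$S_n^2(E)$, and averaging it over signed permutations of rows and
columns gives the OH structure.

The step just described, lemmas \ref{Bounded} and \ref{Gauss}, is the
part that we have not found in the literature. Randomizing
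coefficients is of course an old device, see \cite{MP}, and Geiss and
Junge \cite{GJ} compare gaussian variables with general scalar
orthonormal systems. The other ideas are known, and we prove them in
the form we need so that no difficulty is left to a reference. The
passage to $S_n^2(E)$ is taken from \cite{GP}. Lemma \ref{Sandwich} is
the classical gaussian form of Kwapie\'n's theorem. Its proof combines
his use of gaussian invariance with a separation argument going back
to Lindenstrauss and Pe{\l}czy\'nski \cite{LP}; see also \cite{Y}. The
final average is Weyl's construction of an invariant inner product,
and it takes the place of Pisier's theorem.

Sections \ref{S-Systems} and \ref{S-Main} contain the whole proof of
the main theorem. Sections \ref{S-Complete} and \ref{S-Degree} derive
the other versions stated in \cite{GP}. From operator space theory we
use only the basic properties of vector-valued Schatten classes listed
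at the start of section \ref{S-Systems}.

\section{Quantized systems and square functions}
\label{S-Systems}

Let $E$ be a non-zero operator space, let $M_n$ be the space of
complex $n \times n$ matrices with matrix units $e_{kl}$, and let
$S_n^2(E)$ be $M_n \otimes E$ with the structure of Pisier's
vector-valued Schatten class. An OH space is a Hilbert space with the
operator space structure introduced in \cite{P1}. We write
$d_{cb}(E,\OH)$ for the infimum of $\|u\|_{cb} \|u^{-1}\|_{cb}$ over
all isomorphisms $u$ of $E$ onto an OH space. The following facts are
in Chapters 1 and 2 of \cite{P2}.
\begin{itemize}
\item[(S1)] $\|a \otimes x\|_{S_n^2(E)} = (\sum_{i,j}
|a_{ij}|^2)^{1/2} \|x\|$. The norm of $A \in S_n^2(E)$ is unchanged if
$A$ is multiplied on either side by a scalar unitary matrix, or
enlarged by rows and columns of zeros.
\item[(S2)] $\|u\|_{cb} = \sup_n \|I \otimes u : S_n^2(E) \to
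S_n^2(F)\|$ for every linear map $u : E \to F$ between operator
spaces. If $E \subset F$, then $S_n^2(E) \subset S_n^2(F)$
isometrically.
\item[(S3)] Fubini's theorem holds isometrically: $S_n^2(S_d^2(E)) =
S_{nd}^2(E) = S_d^2(S_n^2(E))$, and $S_n^2(\cdot)$ commutes with
vector-valued $L^2$ spaces and with weighted $\ell^2$-sums.
\item[(S4)] If $E$ is an OH space, then $\|A\|_{S_n^2(E)}^2 =
\sum_{i,j} \|A_{ij}\|^2$.
\end{itemize}

As in \cite{GP}, $(\Omega,\mu)$ is a probability space without atoms
and $\Sigma$ is an infinite index set. The norm of $L^p(\Omega)$ is
written $\|\cdot\|_p$. The next two definitions come from that paper.

\begin{definition}
\upshape
A \emph{quantized orthonormal system} is a family $\Phi$ of measurable
functions $\varphi^\sigma : \Omega \to M_{d_\sigma}$, $\sigma \in
\Sigma$, such that the functions $\sqrt{d_\sigma}\,
\varphi_{ij}^\sigma$ form an orthonormal family in $L^2(\Omega)$. For
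$\Lambda \subset \Sigma$, let $\Pol(\Lambda)$ be the linear span of
the entries $\varphi_{ij}^\sigma$ with $\sigma \in \Lambda$. The
system is \emph{uniformly bounded} if there is a constant
$\mathrm{M}_\Phi$ such that each $\varphi^\sigma$ has operator norm at
most $\mathrm{M}_\Phi$ almost everywhere. It is \emph{complete} if
$\Pol(\Sigma)$ is dense in $L^2(\Omega)$.
\end{definition}

For finite $\Lambda \subset \Sigma$, let $\Leb_E^2(\Lambda)$ be the
weighted $\ell^2$-sum of the operator spaces $S_{d_\sigma}^2(E)$ whose
norm is $(\sum_{\sigma \in \Lambda} d_\sigma \|A^\sigma\|^2)^{1/2}$.
Consider the bijection
\[
J_\Lambda : \Leb_E^2(\Lambda) \to \Pol(\Lambda) \otimes E \subset
L_E^2(\Omega), \qquad J_\Lambda A = \sum_{\sigma \in \Lambda} d_\sigma
\tr(A^\sigma \varphi^\sigma).
\]
For any norm $|\cdot|$ on $E$ given by an inner product, Parseval's
identity reads
\begin{equation} \label{Parseval}
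\int_\Omega |J_\Lambda A|^2 \, d\mu = \sum_{\sigma \in \Lambda}
d_\sigma \sum_{i,j} |A_{ij}^\sigma|^2 .
\end{equation}

\begin{definition}
\upshape
$E$ has \emph{$\Phi$-type} $2$ if $\K_{12}(E,\Phi) = \sup_\Lambda
\|J_\Lambda\|_{cb}$ is finite, and \emph{$\Phi$-cotype} $2$ if
$\K_{22}(E,\Phi) = \sup_\Lambda \|J_\Lambda^{-1}\|_{cb}$ is finite.
With operator norms in place of $cb$ norms one obtains \emph{Banach
$\Phi$-type} $2$ and \emph{Banach $\Phi$-cotype} $2$, with constants
$\widetilde{\K}_{12}(E,\Phi)$ and $\widetilde{\K}_{22}(E,\Phi)$.
\end{definition}

By (S2) and (S3), these constants are related by
\begin{equation} \label{Amplify}
\K_{i2}(E,\Phi) = \sup_{n \ge 1} \widetilde{\K}_{i2}(S_n^2(E),\Phi),
\qquad i = 1,2.
\end{equation}

\begin{definition}
\upshape
A \emph{square function over} $\Lambda$ is a function $(\sum_r
|f_r|^2)^{1/2}$, where the $f_r$ are finitely many elements of
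$\Pol(\Lambda)$. We call $\Phi$ \emph{admissible} if there is a unit
vector $s \in L^2(\Omega)$ which, for every finite $\Sigma_0 \subset
\Sigma$, is an $L^2$-limit of square functions over $\Sigma \setminus
\Sigma_0$.
\end{definition}

The basic square functions are the square roots of
\[
w_\sigma = \frac{1}{d_\sigma} \sum_{i,j} |\varphi_{ij}^\sigma|^2,
\qquad \text{which satisfy} \quad \int_\Omega w_\sigma \, d\mu = 1.
\]
If the matrices $\varphi^\sigma(\omega)$ are unitary, as for the dual
of a compact group, then $w_\sigma = 1$ and $\Phi$ is trivially
admissible. For a uniformly bounded system we have $w_\sigma \le
\mathrm{M}_\Phi^2$, and this is enough.

\begin{lemma} \label{Bounded}
If $\sup_\sigma \|w_\sigma\|_2 < \infty$, then $\Phi$ is admissible.
In particular, every uniformly bounded system is admissible.
\end{lemma}

\begin{proof}
Choose distinct indices $\sigma_n$ such that $w_{\sigma_n}$ converges
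weakly in $L^2(\Omega)$. The limit $w$ is non-negative with integral
$1$, so $s = \sqrt{w}$ is a unit vector. For finite $\Sigma_0$, the
function $w$ lies in the weak closure, hence in the norm closure, of
the convex hull of $\{w_\sigma : \sigma \notin \Sigma_0\}$. If $v$ is
in this convex hull, then $\sqrt{v}$ is a square function over $\Sigma
\setminus \Sigma_0$, and $\|\sqrt{v} - s\|_2^2 \le \|v - w\|_1 \le \|v
- w\|_2$.
\end{proof}

\section{The Kwapie\'n theorem for uniformly bounded systems}
\label{S-Main}

Below, $g_k$ and $g_{kr}$ denote independent standard complex gaussian
variables, with $\Ex |g_k|^2 = 1$, on an auxiliary probability space.

\begin{lemma} \label{Gauss}
Let $\Phi$ be admissible and let $X$ be an operator space with
$\widetilde{\K}_{12}(X,\Phi) \le T$ and $\widetilde{\K}_{22}(X,\Phi)
\le C$. Then, for all $m$ and all $x_1, \ldots, x_m \in X$,
\begin{equation} \label{G}
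C^{-2} \sum_k \|x_k\|^2 \le \Ex \Big\| \sum_k g_k x_k \Big\|^2 \le T^2
\sum_k \|x_k\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varepsilon > 0$. By admissibility we can choose, one after
another, pairwise disjoint finite sets $\Lambda_1, \ldots, \Lambda_m$
and square functions $s_k = (\sum_r |f_{kr}|^2)^{1/2}$, with $f_{kr}
\in \Pol(\Lambda_k)$, such that $\|s_k - s\|_2 < \varepsilon$. Let
$\Lambda$ be the union of these sets, and form the random polynomials
\[
F_k = \sum_r g_{kr} f_{kr} \in \Pol(\Lambda_k).
\]
Write $\sum_k F_k x_k = J_\Lambda A$. For $\sigma \in \Lambda_k$ we
have $A^\sigma = a^\sigma \otimes x_k$, where $a^\sigma$ is the
corresponding scalar coefficient matrix of $F_k$. By (S1) and the
scalar case of (\ref{Parseval}), $\|A\|^2 = \sum_k \|F_k\|_2^2
\|x_k\|^2$. Hence $\Ex \|A\|^2 = \sum_k \|s_k\|_2^2 \|x_k\|^2$.

For fixed $\omega$, the vector $(F_k(\omega))_k$ has the same
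distribution as $(s_k(\omega) g_k)_k$. Taking expectations in $C^{-2}
\|A\|^2 \le \|J_\Lambda A\|^2 \le T^2 \|A\|^2$, we therefore get
\[
C^{-2} \sum_k \|s_k\|_2^2 \|x_k\|^2 \le \int_\Omega \Ex \Big\| \sum_k
s_k g_k x_k \Big\|^2 d\mu \le T^2 \sum_k \|s_k\|_2^2 \|x_k\|^2 .
\]
Replacing every $s_k$ by $s$ changes the square root of the middle
term by at most $\varepsilon \sum_k \|x_k\|$. Since $\|s\|_2 = 1$, it
turns that term into $\Ex \|\sum_k g_k x_k\|^2$. Now let $\varepsilon
\to 0$.
\end{proof}

\begin{lemma} \label{Sandwich}
A complex Banach space $X$ satisfying \textup{(\ref{G})} has an inner
product with $C^{-2} \|x\|^2 \le \langle x,x \rangle \le T^2 \|x\|^2$
for all $x \in X$.
\end{lemma}

\begin{proof}
For $x \in X$ and $\xi \in X^*$ put $\hat{x}(\xi) = |\xi(x)|^2$, and
let $W$ be the real span of the functions $\hat{x}$. Each $v \in W$
has a finite representation $v = \sum_k \hat{x}_k - \sum_l \hat{y}_l$.
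Taking the infimum over all of them, define
\[
p(v) = \inf \Big( T^2 \sum_k \|x_k\|^2 - C^{-2} \sum_l \|y_l\|^2
\Big).
\]
The characteristic function of $\sum_k g_k x_k$ at
$\operatorname{Re} \xi$ is $\exp(-\frac14 \sum_k \hat{x}_k(\xi))$. So,
for a representation of $v = 0$, the vectors $\sum_k g_k x_k$ and
$\sum_l g_l y_l$ have the same distribution, and the expression in
parentheses is non-negative by (\ref{G}). Joining an arbitrary
representation of $v$ to a fixed one of $-v$, we deduce that $p(v) >
-\infty$ for every $v$. Joining and rescaling representations also
shows that $p$ is sublinear.

The Hahn--Banach theorem gives a linear functional $L \le p$ on $W$,
and then
\[
C^{-2} \|x\|^2 \le -p(-\hat{x}) \le L(\hat{x}) \le p(\hat{x}) \le T^2
\|x\|^2 .
\]
Extend $L$ complex linearly to $W + iW$. By polarization this space
contains the function $\xi \mapsto \xi(x) \overline{\xi(y)}$. Define
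$\langle x,y \rangle$ as the value of $L$ on it.
\end{proof}

\begin{theorem} \label{Main}
Let $\Phi$ be a uniformly bounded quantized orthonormal system or,
more generally, an admissible one. For an operator space $E$, these
conditions are equivalent:
\begin{itemize}
\item[$1.$] There is a complete isomorphism of $E$ onto an
\textup{OH} space.
\item[$2.$] $E$ has both $\Phi$-type $2$ and $\Phi$-cotype $2$.
\end{itemize}
Moreover, with $T = \K_{12}(E,\Phi)$ and $C = \K_{22}(E,\Phi)$,
\[
\max(T,C) \le d_{cb}(E,\OH) \le TC.
\]
\end{theorem}

\begin{proof}
$(1 \Rightarrow 2)$. For an OH space both constants equal $1$, by
(S3), (S4), (\ref{Parseval}) and (\ref{Amplify}). By (S2), (S3) and
(\ref{Amplify}), a complete isomorphism $u$ changes them by a factor
of at most $\|u\|_{cb} \|u^{-1}\|_{cb}$.

$(2 \Rightarrow 1)$. Lemma \ref{Bounded} reduces us to admissible
systems. Fix $n$. By (\ref{Amplify}), lemmas \ref{Gauss} and
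\ref{Sandwich} apply to $X = S_n^2(E)$ and give an inner product with
\begin{equation} \label{Level}
C^{-2} \|A\|^2 \le \langle A,A \rangle_n \le T^2 \|A\|^2, \qquad A \in
S_n^2(E).
\end{equation}
Define an inner product on $E$ by
\[
(x,y)_n = \frac{1}{n^2} \sum_{k,l=1}^n \langle e_{kl} \otimes x,
e_{kl} \otimes y \rangle_n .
\]
Let $U$ and $V$ be independent and uniformly distributed among the $n
\times n$ signed permutation matrices. Since $\Ex \, U_{ki} U_{k'i'} =
\delta_{kk'} \delta_{ii'} / n$, and likewise for $V$, the $n^4$
variables $n U_{ki} V_{jl}$ are orthonormal. From $UAV =
\sum_{i,j,k,l} U_{ki} V_{jl} \, e_{kl} \otimes A_{ij}$ we obtain
\[
\Ex \langle UAV, UAV \rangle_n = \sum_{i,j} (A_{ij}, A_{ij})_n .
\]
As $\|UAV\| = \|A\|$ by (S1), averaging (\ref{Level}) gives
\begin{equation} \label{Entries}
C^{-2} \|A\|_{S_m^2(E)}^2 \le \sum_{i,j=1}^m (A_{ij}, A_{ij})_n \le
T^2 \|A\|_{S_m^2(E)}^2
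\end{equation}
for $m = n$, and then for all $m \le n$ by adding zeros.

The case $m = 1$ shows that $|(x,y)_n| \le T^2 \|x\| \|y\|$. So we may
let $(x,y)$ be the limit of $(x,y)_n$ along a free ultrafilter on the
positive integers. This form satisfies (\ref{Entries}) for every $m$.
In particular it makes $E$ a Hilbert space $H$, which we give its OH
structure. By (S2) and (S4), the inequalities (\ref{Entries}) say that
the identity $u : E \to H$ has $\|u\|_{cb} \le T$ and
$\|u^{-1}\|_{cb} \le C$.
\end{proof}

\begin{remark}
\upshape
The reduction in Proposition 3.5 of \cite{GP} costs a factor
$\mathrm{M}_\Phi$ in each constant, whereas $\mathrm{M}_\Phi$ does not
appear above. One consequence is an isometric statement: for any
uniformly bounded system, $T = C = 1$ if and only if $E$ is completely
isometric to an OH space.
\end{remark}

\begin{remark}
\upshape
Orthonormality alone would not suffice. If the $\varphi^\sigma$ are
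scalar functions with disjoint supports, then $T = C = 1$ for every
operator space.
\end{remark}

\section{Complete systems and gaussian systems}
\label{S-Complete}

A \emph{quantized gaussian system} is given by $\varphi^\sigma =
d_\sigma^{-1/2} (\gamma_{ij}^\sigma)$, where the $\gamma_{ij}^\sigma$
are independent standard gaussian variables on $\Omega$, real or
complex. To treat these systems and the complete ones, we only have to
check admissibility. For complete systems we use the approximation of
Rademacher functions found in \cite{K} and in Lemma 4.1 of \cite{GP}.

\begin{lemma} \label{Others}
Quantized gaussian systems and complete quantized orthonormal systems
are admissible.
\end{lemma}

\begin{proof}
In the gaussian case $w_\sigma$ is an average of the functions
$|\gamma_{ij}^\sigma|^2$. Thus $\|w_\sigma\|_2 \le \sqrt{3}$ and lemma
\ref{Bounded} applies.

Let $\Phi$ be complete and $\Sigma_0$ finite. Since $\mu$ has no
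atoms, there is an orthonormal sequence $r_1, r_2, \ldots$ of
functions with values $\pm 1$. Their orthogonal projections onto the
finite-dimensional space $\Pol(\Sigma_0)$ tend to $0$. By
completeness, $\Pol(\Sigma \setminus \Sigma_0)$ is dense in
$\Pol(\Sigma_0)^\perp$, so it contains functions $f_n$ with $\|f_n -
r_n\|_2 \to 0$. The square functions $|f_n|$ then converge to $s = 1$.
\end{proof}

Together with theorem \ref{Main}, this gives Theorems 4.2 and 5.6 of
\cite{GP}.

\begin{theorem}
The equivalence and the estimates of theorem \ref{Main} hold for every
complete quantized orthonormal system and for every quantized gaussian
system, with no condition on the degrees $d_\sigma$.
\end{theorem}

\section{Systems of unbounded degree}
\label{S-Degree}

It remains to recover Corollary 5.7 and Theorem 5.9 of \cite{GP},
where only Banach type and cotype are assumed. We keep the idea of the
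proof of the latter, credited there to Pisier: first make $E$
Hilbertian, then use a single $\varphi^\sigma$ to embed
$S_{d_\sigma}^2(E)$ in $L_E^2(\Omega)$.

\begin{theorem}
Let $\Phi$ be an admissible system, for instance a uniformly bounded,
complete or gaussian one, with $\sup_\sigma d_\sigma = \infty$. For an
operator space $E$, these conditions are equivalent:
\begin{itemize}
\item[$1.$] There is a complete isomorphism of $E$ onto an
\textup{OH} space.
\item[$2.$] $E$ has both Banach $\Phi$-type $2$ and Banach
$\Phi$-cotype $2$.
\end{itemize}
Moreover, $d_{cb}(E,\OH) \le T^2 C^2$, where $T =
\widetilde{\K}_{12}(E,\Phi)$ and $C = \widetilde{\K}_{22}(E,\Phi)$.
\end{theorem}

\begin{proof}
Theorem \ref{Main} contains $(1 \Rightarrow 2)$. For the converse,
lemmas \ref{Gauss} and \ref{Sandwich} give a Hilbertian norm on $E$
with $C^{-1} \|x\| \le |x| \le T \|x\|$. Let $A \in S_n^2(E)$. After
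adding zeros we may assume that $n = d_\sigma$ for some $\sigma$. By
hypothesis, the function $F = \sqrt{d_\sigma} \tr(A \varphi^\sigma)$
satisfies $C^{-1} \|A\| \le \|F\|_{L_E^2(\Omega)} \le T \|A\|$. By
(\ref{Parseval}), $\int_\Omega |F|^2 d\mu = \sum_{i,j} |A_{ij}|^2$.
Hence
\[
C^{-2} \|A\|_{S_n^2(E)} \le \Big( \sum_{i,j} |A_{ij}|^2 \Big)^{1/2}
\le T^2 \|A\|_{S_n^2(E)},
\]
and the result follows from (S2) and (S4).
\end{proof}

\begin{thebibliography}{99}

\bibitem{GP} J. Garc\'{\i}a-Cuerva and J. Parcet, \emph{Quantized
orthonormal systems: A non-commutative Kwapie\'n theorem}, Studia
Math. \textbf{155} (2003), 273--294. Numbering as in
arXiv:math/0312245.

\bibitem{GJ} S. Geiss and M. Junge, \emph{Type and cotype with respect
to arbitrary orthonormal systems}, arXiv:math/9401205.

\bibitem{K} S. Kwapie\'n, \emph{Isomorphic characterizations of inner
product spaces by orthogonal series with vector valued coefficients},
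Studia Math. \textbf{44} (1972), 583--595.

\bibitem{L1} H. H. Lee, \emph{Type and cotype of operator spaces},
arXiv:math/0502302.

\bibitem{L2} H. H. Lee, \emph{Unconditionality with respect to
orthonormal systems in noncommutative $L_2$ spaces},
arXiv:math/0610245.

\bibitem{LP} J. Lindenstrauss and A. Pe{\l}czy\'nski, \emph{Absolutely
summing operators in $\mathcal{L}_p$-spaces and their applications},
Studia Math. \textbf{29} (1968), 275--326.

\bibitem{MP} M. B. Marcus and G. Pisier, \emph{Random Fourier Series
with Applications to Harmonic Analysis}, Ann. of Math. Studies
\textbf{101}, Princeton Univ. Press, 1981.

\bibitem{P1} G. Pisier, \emph{The operator Hilbert space OH, complex
interpolation and tensor norms}, Mem. Amer. Math. Soc. \textbf{122}
(1996), no. 585.

\bibitem{P2} G. Pisier, \emph{Non-commutative vector valued
$L_p$-spaces and completely $p$-summing maps}, Ast\'erisque
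\textbf{247} (1998).

\bibitem{Y} Y. Yamasaki, \emph{A simple proof of Kwapien's theorem},
Publ. Res. Inst. Math. Sci. \textbf{20} (1984), 1247--1251.

\end{thebibliography}

\end{document}
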